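\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}

\newcommand{\pr}[1]{\mathbb{P}^{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\length}{\operatorname{length}}
\newcommand{\cn}[1]{\langle #1\rangle}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\noindent\bfseries\Large How many blow-ups make a toric variety projective?}

\bigskip
\bigskip

\noindent Let $X$ be a smooth, complete toric variety of dimension $n$ and
Picard number $\rho_X$. By a theorem of C.~De~Concini and
C.~Procesi~\cite{DP}, finitely many blow-ups along smooth invariant
subvarieties turn $X$ into a projective variety. None is needed when
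$n\leq 2$, or when $\rho_X\leq 3$ (P.~Kleinschmidt and
B.~Sturmfels~\cite{KS}). There is just one non-projective threefold with
$\rho_X=4$, found by T.~Oda~\cite{oda}, and one blow-up is enough for it
(see \cite{bon} and \cite[section 2]{cas}).

These facts agree with a conjecture that goes back to G.~Ewald~\cite{ewald}:
\emph{$\rho_X-3$ blow-ups should suffice for every non-projective $X$}.
More modestly, one can ask for any bound in terms of $n$ and $\rho_X$.
In this paper we show that there is no such bound, already for $n=3$ and
$\rho_X=5$. Allowing non-invariant centers does not help, and neither does
allowing birational morphisms that are not compositions of blow-ups.

For two integers $a,b\geq 0$ we consider a smooth, complete toric threefold
$X_{a,b}$, of Picard number $5$, whose fan has the eight generators
\[ \pm(1,0,0),\quad \pm(0,1,0),\quad \pm(0,0,1),\quad (1,1,a),\quad (-1,b,1). \]
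Our main result gives the exact cost of making it projective.

\smallskip

\noindent\textbf{Theorem \ref{main}.}
\emph{Let $Y$ be a normal projective threefold with at most isolated
singularities. Every birational morphism $Y\rightarrow X_{a,b}$ has at least
$\min(a,b)$ exceptional prime divisors. Conversely, $X_{a,b}$ becomes
projective after $\min(a,b)$ blow-ups along smooth invariant curves.}

\smallskip

Thus the smallest Picard number of a smooth projective threefold mapping
birationally onto $X_{a,b}$ is $5+\min(a,b)$, and Ewald's bound fails for
$X_{3,3}$. All the $X_{a,b}$ have the same Betti numbers, so
\emph{Chow's lemma, with a smooth source, cannot be made effective in terms of
Betti numbers}. We also show that \emph{for every $n\geq 3$ and every
$\rho\geq 5$, the number of equivariant blow-ups needed is unbounded}
(corollary~\ref{alldim}). The case $\rho=4$, $n\geq 4$ is not decided here.

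Earlier work goes mostly in the positive direction. L.~Bonavero~\cite{bon}
studied the toric varieties that become projective after blowing up one curve,
and P.~Bakhtary~\cite{bak} has recently studied canonical projectivizations.
O.~Fujino and H.~Sato~\cite{FS} proved that smooth complete toric threefolds
with $\rho_X\leq 5$ become projective after flops and anti-flips, which may
create singularities. We do not claim that the varieties $X_{a,b}$ are new,
since threefolds with $\rho_X\leq 5$ are classified up to blow-ups
in~\cite{oda}. They are non-projective for the same reason as H.~Hironaka's
example \cite[Appendix B]{har} and the examples of O.~Fujino and
S.~Payne~\cite{FP}: an effective curve is numerically trivial. What is new is
the lower bound.

The proof reduces to invariant surfaces. A very ample linear system on $Y$
induces on $X$ a linear system without fixed components, belonging to some line
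bundle $L$. An invariant curve $C$ lies on two invariant surfaces. On the
first, negativity of $L\cdot C$ forces the system to vanish to high order along
$C$. On the second, a ruling bounds how much of this vanishing a single
exceptional divisor can absorb. The only further ingredient is the classical
theory of infinitely near base points on a regular surface.

Section 1 fixes the notation. In section 2 we prove the inequality just
described. In section 3 we construct $X_{a,b}$ and prove the main theorem.
Section 4 deals with higher dimensions.

\section{Preliminaries}

We refer to \cite{CLS} for toric geometry. The ground field $k$ is arbitrary,
and tori are split. This generality is needed in section 4, where we apply the
main theorem over a function field. Varieties are integral, and a singular
point is a point whose local ring is not regular.

Let $X$ be a smooth, complete toric variety, with fan $\Sigma$ in
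$N_{\Q}=N\otimes\Q$. We write $\cn{x_1,\dots,x_r}$ for the cone spanned by
$x_1,\dots,x_r\in N$. If this cone is in $\Sigma$, we write
$V(x_1,\dots,x_r)$ for the corresponding orbit closure. The Picard number of
$X$ is the number of rays of $\Sigma$ minus $\dim X$. Blowing up
$V(x_1,\dots,x_r)$ corresponds to the star subdivision of $\Sigma$ at
$x_1+\cdots+x_r$, where the $x_i$ are the primitive generators.

The numerical class of a curve $C$ is recorded by the linear relation
$\sum_x (V(x)\cdot C)\,x=0$ among the primitive generators of $\Sigma$.
Suppose that $\dim X=3$ and $C=V(p,q)$, and let $\cn{p,q,x}$ and $\cn{p,q,x'}$
be the maximal cones containing $\cn{p,q}$. Then the relation of $C$ is the
unique one of the form
\[ x+x'+\alpha\, p+\beta\, q=0 \]
(see \cite[\S 6.4]{CLS}). Here $\alpha=V(p)\cdot C$ is also the
self-intersection of $C$ in the surface $V(q)$, and symmetrically for $\beta$.

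Let $f\colon Y\rightarrow X$ be a birational morphism, with $Y$ normal and
projective. We denote by $e(f)$ the number of exceptional prime divisors of
$f$. For a curve $C\subset X$, we denote by $e_C(f)$ the number of those whose
image is $C$. Since $X$ is smooth, the exceptional locus has pure codimension
one, so $e(f)=0$ only if $f$ is an isomorphism. When $Y$ is smooth, we have
$\rho_Y=\rho_X+e(f)$.

\begin{lemma}\label{system}
There are a line bundle $L$ on $X$ and a subspace $W\subseteq H^0(X,L)$, with
base ideal $\bb\subseteq\Oo_X$, such that:
\begin{enumerate}
\item[(i)] the zero locus of $\bb$ has codimension at least two;
\item[(ii)] the ideal $\bb\cdot\Oo_Y$ is invertible;
\item[(iii)] the ratios of elements of $W$ generate the field $k(X)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $H$ be very ample on $Y$ and set $W=H^0(Y,H)$. The morphism $f$ is an
isomorphism over an open set $U\subseteq X$ whose complement has codimension at
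least two. As $X$ is smooth, $H_{|U}$ extends to a line bundle $L$ on $X$, and
the elements of $W$ extend to sections of $L$. They generate $L$ on $U$, which
gives $(i)$, and $(iii)$ holds because $H$ is very ample.

Near a given point of $Y$, choose $w_0\in W$ generating $H$. Then $w/w_0$ is
regular for every $w\in W$. Hence $\bb\cdot\Oo_Y$ is generated there by the
pull-back of a local equation of $w_0$ on $X$.
\end{proof}

\section{Exceptional divisors over an invariant curve}

We begin with a local statement. The \emph{order} of a non-zero ideal in a
regular local ring is the largest $m$ such that the ideal lies in the $m$-th
power of the maximal ideal.

\begin{lemma}\label{local}
Let $R$ be a regular local ring of dimension two, with maximal ideal
$(\xi,\eta)$, and let $I\subseteq R$ be an ideal of finite colength. Set
\[ \mu=\length R/(I,\xi),\qquad \nu=\length R/(I,\eta). \]
Let $Z\rightarrow\Spec R$ be a composition of $e$ blow-ups of closed points,
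such that $I\cdot\Oo_Z$ is invertible. Then $\mu\leq e\,\nu$.
\end{lemma}
\begin{proof}
We follow the infinitely near points on the curve $\xi=0$. Put $R_0=R$,
$\xi_0=\xi$ and $I_0=I$. Given $R_i$, $\xi_i$ and $I_i$, let $m_i$ be the order
of $I_i$, and define
\[ \xi_{i+1}=\xi_i/\eta,\qquad
R_{i+1}=R_i[\xi_{i+1}]_{(\xi_{i+1},\eta)},\qquad
I_{i+1}=\eta^{-m_i}I_iR_{i+1}. \]
So $R_{i+1}$ is the local ring of the blow-up of $\Spec R_i$ at the point where
the strict transform of $\xi_i=0$ meets the exceptional curve $\eta=0$.

Take $g\in I_i$ of order $m_i$. The restriction of $\eta^{-m_i}g$ to the
exceptional curve is a non-zero polynomial of degree at most $m_i$ in
$\xi_{i+1}$. This has two consequences. First, $m_{i+1}\leq m_i$, and therefore
\[ m_i\leq m_0\leq\nu\quad\text{for all }i. \]
Second, $I_{i+1}$ does not vanish along the exceptional curve, so by induction
every $I_i$ has finite colength.

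The rings $R_i/(\xi_i)$ are all identified with the discrete valuation ring
$R/(\xi)$, which has uniformizer $\eta$. Hence
\[ \length R_i/(I_i,\xi_i)=\mu-(m_0+\cdots+m_{i-1}). \]
Let $j$ be the first index such that the closed point of $\Spec R_j$ is not
blown up in $Z\rightarrow\Spec R$. Then $j\leq e$, and $R_j$ is a local ring
of $Z$. The ideal $I_j$ is thus principal and of finite colength in a ring of
dimension two, so $I_j=R_j$. We get $\mu=m_0+\cdots+m_{j-1}\leq e\,\nu$.
\end{proof}

\begin{prop}\label{key}
Let $X$ be a smooth, complete toric threefold, and let $S$, $T$ be two
invariant surfaces meeting along an invariant curve $C$. Suppose that
$(C^2)_S=-1$, and that $T$ contains an invariant curve $F$ with
\[ (F^2)_T=0,\qquad (F\cdot C)_T=1. \]
Let $f\colon Y\rightarrow X$ be a birational morphism from a normal projective
threefold with at most isolated singularities, and let $L$ be as in
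lemma~\ref{system}. Then
\[ L\cdot F\geq 0\qquad\text{and}\qquad -L\cdot C\leq e_C(f)\,(L\cdot F). \]
\end{prop}
\begin{proof}
Let $R$ be the local ring of $X$ at the generic point of $C$, and let
$\xi,\eta\in R$ be equations of $S$ and $T$ respectively. They generate the
maximal ideal. By lemma~\ref{system}~$(i)$, the ideal $I=\bb R$ has finite
colength. Define $\mu$ and $\nu$ as in lemma~\ref{local}. Then $\mu$ is the
least order of vanishing along $C$ of a section $w_{|S}$ with $w\in W$, and
$\nu$ is the corresponding number for $T$.

Choose $w\in W$ such that the divisor of $w_{|S}$ is $\mu C+\Gamma$, with
$\Gamma$ effective and not containing $C$. Intersecting with $C$ on $S$ gives
\begin{equation}\label{onS}
L\cdot C=-\mu+(\Gamma\cdot C)_S\geq-\mu.
\end{equation}
Next, choose $w'\in W$ such that the divisor of $w'_{|T}$ is $\nu C+\Gamma'$,
with $\Gamma'$ effective. The curve $F$ is irreducible with self-intersection
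zero, so it is nef on $T$. Hence
\begin{equation}\label{onT}
L\cdot F=\nu+(\Gamma'\cdot F)_T\geq\nu\geq 0.
\end{equation}

Finally, consider $Z=Y\times_X\Spec R$. Its local rings are local rings of $Y$
at non-closed points, so $Z$ is regular. The morphism $Z\rightarrow\Spec R$ is
proper and birational, between regular schemes of dimension two. By Zariski's
factorization theorem (see \cite[theorem 4.1]{lip}), it is a composition of
blow-ups of closed points. Their number equals the number of exceptional curves
of $Z$, which is $e_C(f)$. The ideal $I\cdot\Oo_Z$ is invertible by
lemma~\ref{system}~$(ii)$, so lemma~\ref{local} gives $\mu\leq e_C(f)\,\nu$.
Together with \eqref{onS} and \eqref{onT}, this proves the statement.
\end{proof}

\section{The threefolds $X_{a,b}$}

Let $t,y,z$ be a basis of $N\simeq\Z^3$. For integers $a,b\geq 0$ set
\[ u_a=t+y+az,\qquad v_b=-t+z+by. \]
Let $\Sigma_{a,b}$ consist of the following twelve cones and their faces:
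\[ \begin{array}{lll}
\cn{y,u_a,\pm z}, & \cn{u_a,t,\pm z}, & \cn{t,-y,\pm z},\\[3pt]
\cn{z,v_b,\pm y}, & \cn{v_b,-t,\pm y}, & \cn{-t,-z,\pm y}.
\end{array} \]

Modulo $z$, the cones $\cn{y,u_a}$, $\cn{u_a,t}$, $\cn{t,-y}$ become
$\cn{y,t+y}$, $\cn{t+y,t}$, $\cn{t,-y}$, which form a smooth subdivision of a
half-plane. Hence the first row is a smooth subdivision of the half-space where
the $t$-coordinate is non-negative. In the same way, working modulo $y$, the
second row is a smooth subdivision of the opposite half-space. On the common
boundary plane both rows induce the four quadrants $\cn{\pm y,\pm z}$.

So $\Sigma_{a,b}$ is a smooth, complete fan with eight rays. Its toric variety
$X_{a,b}$ has Picard number $5$. The $t$-coordinate defines a morphism
$X_{a,b}\rightarrow\pr{1}$, which over the torus of $\pr{1}$ is a product with
fiber $\pr{1}\times\pr{1}$. The two rulings of this fiber have classes
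\[ \phi_y\colon\quad y+(-y)=0,\qquad\qquad \phi_z\colon\quad z+(-z)=0. \]

We will use four invariant curves, two in each of the reducible fibers. In the
following table $u=u_a$ and $v=v_b$.
\[ \begin{array}{l|l|l|l|l}
\text{curve} & \text{relation} & S & T & F\\ \hline
C_1=V(u,-z) & t+y-u-a(-z)=0 & V(-z) & V(u) & V(t,u)\\
C_2=V(t,z) & u+(-y)-t-az=0 & V(z) & V(t) & V(t,u)\\
C_3=V(v,-y) & (-t)+z-v-b(-y)=0 & V(-y) & V(v) & V(-t,v)\\
C_4=V(-t,y) & v+(-z)-(-t)-by=0 & V(y) & V(-t) & V(-t,v)
\end{array} \]

\begin{lemma}\label{classes}
In each row, $C_i$, $S$, $T$ and $F$ satisfy the hypotheses of
proposition~\ref{key}. The class of $F$ is $\phi_z$ in the first two rows and
$\phi_y$ in the last two. Moreover,
\[ C_1+C_2\equiv\phi_y-a\phi_z,\qquad C_3+C_4\equiv\phi_z-b\phi_y. \]
\end{lemma}
\begin{proof}
In each relation the generator corresponding to $T$ has coefficient $-1$, so
$(C_i^2)_S=-1$. The maximal cones containing $\cn{t,u}$ are $\cn{t,u,\pm z}$.
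Hence $F=V(t,u)$ has class $\phi_z$, and its self-intersection is zero both in
$V(t)$ and in $V(u)$. In the first two rows we also get
$(F\cdot C_i)_T=S\cdot F=1$. The same argument applies to $V(-t,v)$, which has
class $\phi_y$. The two equivalences follow by adding the relations in pairs.
\end{proof}

\begin{teo}\label{main}
Let $Y$ be a normal projective threefold with at most isolated singularities.
Every birational morphism $f\colon Y\rightarrow X_{a,b}$ satisfies
$e(f)\geq\min(a,b)$. Conversely, $X_{a,b}$ becomes projective after $\min(a,b)$
blow-ups along smooth invariant curves.
\end{teo}
\begin{proof}
\emph{The lower bound.} Suppose that $e(f)<\min(a,b)$. Take $L$ and $W$ as in
lemma~\ref{system}, and set
\begin{gather*}
d_y=L\cdot\phi_y,\qquad d_z=L\cdot\phi_z,\\
e'=e_{C_1}(f)+e_{C_2}(f),\qquad e''=e_{C_3}(f)+e_{C_4}(f).
\end{gather*}
The four curves are distinct, so $e'+e''\leq e(f)$. By proposition~\ref{key}
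and lemma~\ref{classes}, we have $d_y,d_z\geq 0$ and
\begin{align*}
a\,d_z-d_y&=-L\cdot(C_1+C_2)\leq e'\,d_z,\\
b\,d_y-d_z&=-L\cdot(C_3+C_4)\leq e''\,d_y.
\end{align*}
In other words,
\begin{equation}\label{cycle}
(a-e')\,d_z\leq d_y,\qquad (b-e'')\,d_y\leq d_z.
\end{equation}

The degrees $d_y$ and $d_z$ are not both zero. Otherwise $L$ would be trivial
on the generic fiber of $X_{a,b}\rightarrow\pr{1}$. All ratios of elements of
$W$ would then lie in $k(\pr{1})$, contradicting lemma~\ref{system}~$(iii)$.

Since $a-e'$ and $b-e''$ are positive integers, \eqref{cycle} now forces
$d_y=d_z>0$ and $a-e'=b-e''=1$. Therefore
\[ a+b-2=e'+e''\leq e(f)\leq\min(a,b)-1, \]
which gives $a=b=1$ and $e(f)=0$. So $f$ is an isomorphism and $X_{1,1}$ is
projective. This is impossible, because $C_1+C_2+C_3+C_4\equiv 0$ on $X_{1,1}$
by lemma~\ref{classes}.

\smallskip

\emph{The upper bound.} The automorphism of $N$ that sends $t$ to $-t$ and
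exchanges $y$ with $z$ carries $\Sigma_{a,b}$ to $\Sigma_{b,a}$. Hence it is
enough to make $X_{a,b}$ projective with $a$ blow-ups.

We first check that $X_{0,b}$ is projective. Since $u_0=t+y$, it is the blow-up
along $V(t,y)$ of the toric variety whose maximal cones are
\[ \cn{t,z,\pm y},\quad \cn{z,v_b,\pm y},\quad \cn{v_b,-t,\pm y},\quad
\cn{-t,-z,\pm y},\quad \cn{-z,t,\pm y}. \]
Projection along $y$ shows that this variety is the projectivization of a sum
of two line bundles on a smooth, complete toric surface. It is therefore
projective, and so is $X_{0,b}$.

Now start from $X_{a,b}$ and blow up successively the curves $V(u_j,-z)$, for
$j=a,a-1,\dots,1$. Each step adds the generator $u_j+(-z)=u_{j-1}$. Only the
region $\cn{t,y}+\Q z$ is affected. At the end, its maximal cones are
$\cn{t,p,q}$ and $\cn{y,p,q}$, where $p,q$ are consecutive terms of the
sequence
\[ z,\ u_a,\ u_{a-1},\ \dots,\ u_0,\ -z. \]
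The same fan is obtained from $\Sigma_{0,b}$ by blowing up successively the
curves $V(u_j,z)$, for $j=0,\dots,a-1$. So the resulting variety is an iterated
blow-up of $X_{0,b}$, and it is projective.
\end{proof}

\begin{cor}\label{rho}
The least Picard number of a smooth projective threefold with a birational
morphism to $X_{a,b}$ is $5+\min(a,b)$.
\end{cor}

\noindent\emph{Remarks:}

\noindent $\bullet\ $ By the results recalled in the introduction, $5$ is the
smallest Picard number for which the number of blow-ups needed by a toric
threefold is unbounded.

\noindent $\bullet\ $ The hypothesis on the singularities of $Y$ cannot be
dropped. For $a\geq 2$, the star subdivision of $\Sigma_{a,b}$ at $u_0$ is also
the star subdivision of $\Sigma_{0,b}$ at $u_a$. It gives a projective variety
with a single exceptional divisor over $X_{a,b}$. This variety has transversal
$A_{a-1}$ singularities along the curve $V(u_0,u_a)$.

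\section{Higher dimensions}

For arbitrary birational morphisms we use products.

\begin{cor}\label{product}
Let $n\geq 4$ and $X=X_{a,b}\times\pr{n-3}$, so that $\rho_X=6$. The least
Picard number of a smooth projective variety with a birational morphism to $X$
is $6+\min(a,b)$.
\end{cor}
\begin{proof}
Let $f\colon Y\rightarrow X$ be such a morphism, and let $K$ be the function
field of $\pr{n-3}$. The generic fiber $Y_K$ of $Y\rightarrow\pr{n-3}$ is a
regular projective threefold over $K$, with a birational morphism $f_K$ to
$(X_{a,b})_K$. Distinct exceptional prime divisors of $f_K$ have as closures
distinct exceptional prime divisors of $f$. Theorem~\ref{main}, applied over
$K$, gives $e(f)\geq e(f_K)\geq\min(a,b)$. Equality holds for the product of
$\pr{n-3}$ with the blow-up constructed in that theorem.
\end{proof}

For equivariant morphisms we can keep the Picard number equal to $5$. We use
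the canonical extension of Ewald~\cite{ewald}, also known as the simplicial
wedge.

\begin{lemma}\label{wedge}
Every smooth, complete toric variety $X$ of positive dimension is an invariant
divisor in a smooth, complete toric variety with the same Picard number.
\end{lemma}
\begin{proof}
Fix a primitive generator $r$ of the fan $\Sigma$ of $X$. In $N\oplus\Z$
consider $r'=(r,1)$, $r''=(0,-1)$, and the vectors $(x,0)$ for the other
generators $x$. For each maximal cone $\sigma\in\Sigma$, proceed as follows. If
$r$ is a generator of $\sigma$, replace it by the pair $r',r''$. Otherwise,
form the two cones $\sigma+\cn{r'}$ and $\sigma+\cn{r''}$. All the cones so
obtained are generated by bases of $N\oplus\Z$.

Given $(w,s)\in N_{\Q}\oplus\Q$, an expression
$(w,s)=\sum_{x\neq r}c_x(x,0)+c'r'+c''r''$ with non-negative coefficients
amounts to
\[ c'-c''=s,\qquad w-\max(s,0)\,r=\sum_{x\neq r}c_x\,x+\min(c',c'')\,r. \]
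It is supported on one of the new cones exactly when the right-hand side of the
last equation is supported on a cone of $\Sigma$. Hence every point has exactly
one such expression, and the new cones form a complete fan. This fan has one
more ray than $\Sigma$, and $V(r'')\simeq X$.
\end{proof}

\begin{cor}\label{alldim}
Let $n\geq 3$, $\rho\geq 5$ and $m\geq 1$. There is a smooth, complete toric
variety $X$, of dimension $n$ and Picard number $\rho$, such that every
birational toric morphism from a smooth projective toric variety to $X$ has at
least $m$ exceptional prime divisors. In particular, $X$ cannot be made
projective by fewer than $m$ blow-ups along smooth invariant subvarieties.
\end{cor}
\begin{proof}
Set $a=m+\rho-5$. Applying lemma~\ref{wedge} $n-3$ times, we get a smooth,
complete toric variety $X'$ of dimension $n$ and Picard number $5$. Its fan has
a cone $\tau$ of dimension $n-3$ whose orbit closure is $X_{a,a}$. Let $X$ be
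obtained from $X'$ by $\rho-5$ blow-ups of fixed points.

Let $Y\rightarrow X$ be a birational toric morphism, with $Y$ smooth and
projective. The fan of $Y$ refines that of $X'$, so it has a cone
$\tau'\subseteq\tau$ of dimension $n-3$. The orbit closure $Y'\subseteq Y$ of
$\tau'$ is a smooth projective threefold. It maps birationally onto $X_{a,a}$,
because $\tau'$ and $\tau$ have the same linear span. By corollary~\ref{rho},
the fan of $Y'$ has at least $a+8$ rays.

These rays come from distinct rays of the fan of $Y$, none of which lies in
$\tau'$. So the fan of $Y$ has at least $(a+8)+(n-3)$ rays, and
\[ \rho_Y\geq a+5=\rho+m. \qedhere \]
\end{proof}

\noindent\emph{Question:} is the number of blow-ups needed bounded for smooth,
complete toric varieties of Picard number $4$ and fixed dimension $n\geq 4$?

\end{document}
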